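\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp rates at the Neumann boundary]{Sharp convergence rates and first-order expansion at the Neumann boundary for Liouville equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions of $-\Delta u=Ke^u$, $\pa_nu=he^{u/2}$ which blow up at a boundary point at scale $\la$. For $K=h=1$, Bi, Li, Liu and Peng proved that their difference from a standard bubble tends to zero uniformly, provided the boundary oscillation does. We allow Lipschitz coefficients of any sign and bounded boundary oscillation. After a harmonic correction, we show that the difference is $O(\la\log^2\la)$. This rate is attained, and for H\"older coefficients the difference can be unbounded. For $C^{1,\alpha}$ coefficients we compute the whole first-order term of the solution and of its mass. For $K=h=1$ the optimal rate is $\la$ plus the boundary oscillation, and no energy bound has to be assumed.
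\end{abstract}
\maketitle

\section{Introduction}

Sequences of solutions of a conformally invariant equation lose compactness by forming bubbles. To locate the bubbles, or to decide from which side the mass approaches its quantized limit, one needs to know the size and the shape of the difference between a solution and its bubble.

For the Liouville equation $-\Delta u_k=K_ke^{u_k}$ at an interior point, this is well understood. Brezis--Merle \cite{BM} proved concentration and Li--Shafrir \cite{LS} proved quantization of the mass. If $u_k$ has bounded oscillation on the boundary of the domain, Li \cite{Li} showed that
\[
\|u_k-U_k\|_{C^0}\le C
\]
for suitable standard bubbles $U_k$. Chen--Lin \cite{CLin}, Zhang \cite{Z06} and Gluck \cite{Gl} refined this bound to asymptotic expansions.

Prescribing also the geodesic curvature leads to an exponential Neumann condition. Here concentration and quantization go back to Guo--Liu \cite{GL}, and the analogue of Li's bound is due to Bao--Wang--Zhou \cite{BWZ}. Two later results are closest to ours.
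\begin{itemize}
\item Bi--Li--Liu--Peng \cite{BLLP} studied the local problem with both coefficients equal to $1$. They proved $\|u_k-U_k\|_{C^0}\to0$, without a rate, when the energy is bounded and the boundary oscillation tends to zero.
\item Jevnikar--L\'opez-Soriano--Medina--Ruiz \cite{JLMR} studied the global problem on the disk, with bounded energy and coefficients of any sign converging in $C^2$. They proved that there is a single blow-up point, that it lies on the boundary, and that $u_k-U_k\to0$ in $C^{0,\beta}$ for $\beta<\frac12$. They also showed that this point is critical for a function $\Phi$ built from the two curvatures. See \cite{LRR} for an extension to perturbed equations and \cite{BMP} for a construction of such solutions.
\end{itemize}
In this paper we find the optimal rates for the local problem with variable coefficients, together with the first-order terms.

We identify $\R^2$ with $\mathbb C$ and $\pa\R^2_+$ with $\R$. We write $B_r(z)$ for open disks, $B_r=B_r(0)$, $B=B_1$ and $B_r^+=B_r\cap\R^2_+$. The flat and curved parts of $\pa B_r^+$ are $\pa^0B_r^+$ and $\pa^+B_r^+$. The outer normal derivative is $\pa_n$, and $\jp y=1+|y|$. Constants do not depend on $k$.

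Let $u_k\in C^2(B^+)\cap C^1(B^+\cup\pa^0B^+)\cap C^0(\overline{B^+})$ solve
\begin{equation}\label{eq}
\begin{cases}
-\Delta u_k=K_ke^{u_k}&\text{in }B^+,\\
\pa_nu_k=h_ke^{u_k/2}&\text{on }\pa^0B^+.
\end{cases}
\end{equation}
Our hypotheses are
\begin{gather}
\|K_k\|_{C^{0,1}(\overline{B^+})}+\|h_k\|_{C^{0,1}([-1,1])}\le C,\label{lip}\\
\int_{B^+}e^{u_k}dx+\int_{\pa^0B^+}e^{u_k/2}ds\le C,\label{energy}\\
\max_{\overline{B^+}}u_k\to+\infty,\qquad \max_{\overline{B^+}\setminus B_r}u_k\le C(r)\quad\text{for }0<r<1,\label{blow}\\
\osc_{\pa^+B^+}u_k\le C.\label{osc}
\end{gather}
There is no sign condition on $K_k$ or $h_k$.

A pair $(K,h)\in\R^2$ is \emph{admissible} if $K>0$, or if $K\le0$ and $h>\sqrt{-2K}$. For such a pair we put
\begin{equation}\label{V}
S=\sqrt{h^2+2K},\quad t=\frac hS>-1,\quad D(y)=1+2ty_2+|y|^2,\quad V=\log\frac{16}{S^2D^2}.
\end{equation}
Then $-\Delta V=Ke^V$ in $\R^2_+$, $\pa_nV=he^{V/2}$ on $\R$, and $\int_{\R^2_+}Ke^V+\int_\R he^{V/2}=4\pi$.

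Let $\xi_k$ be a maximum point of $u_k$ on $[-1,1]$. If $(K_k(\xi_k),h_k(\xi_k))$ is admissible, we denote the corresponding objects by $S_k,t_k,D_k,V_k$ and set
\[
\la_k=\frac4{S_k}e^{-u_k(\xi_k)/2},\qquad y=\frac{x-\xi_k}{\la_k},\qquad U_k(x)=V_k(y)-2\log\la_k.
\]
Let $\Psi_k$ be the harmonic function in $B$, even in $x_2$, such that
\[
\Psi_k=u_k+4\log|x-\xi_k|+\text{const}\quad\text{on }\pa^+B^+,\qquad\Psi_k(\xi_k)=0.
\]

\begin{thm}\label{T1}
Assume \eqref{eq}--\eqref{osc}. Along a subsequence the following hold.
\begin{itemize}
\item[(1)] We have $\xi_k\to0$, the pairs $(K_k(\xi_k),h_k(\xi_k))$ converge to an admissible pair, and $\la_k$ is comparable to $e^{-\frac12\max u_k}$.
\item[(2)] For all $x\in\overline{B^+}$,
\[
|u_k(x)-U_k(x)-\Psi_k(x)|\le C\la_k\log^2\Big(2+\frac{|x-\xi_k|}{\la_k}\Big).
\]
\item[(3)] For every $\beta\in(0,1)$, $\ \|u_k-U_k-\Psi_k\|_{C^{0,\beta}(B^+_{1/2})}\le C_\beta\la_k^{1-\beta}$.
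\end{itemize}
\end{thm}

Since $|\Psi_k|\le\osc_{\pa^+B^+}u_k+C|\xi_k|$, part (2) contains the $C^0$-convergence of \cite{BLLP}.

For smoother coefficients we can identify the error. Put $\tilde K_k=K_ke^{\Psi_k}$ and $\tilde h_k=h_ke^{\Psi_k/2}$, extended by zero to $\R^2_+$ and $\R$. Let $H_k$ be the Poisson integral of $\tilde h_k$ in $\R^2_+$. Near $\xi_k$ define the local version of the function of \cite{JLMR},
\[
\Phi_k=H_k+\sqrt{H_k^2+2\tilde K_k}.
\]
With $\ell=\log|y+i|$ and $\vartheta=\arctan\frac{y_1}{1+y_2}$, set
\begin{gather*}
q^e=(1-|y|^2)\ell-2y_1\vartheta+|y|^2-y_2,\qquad q^o=(|y|^2-1)\vartheta-2y_1\ell+y_1,\\
a_k=\frac{4\,\pa_2K_k(\xi_k)}{S_k^2(1+t_k)},\qquad b_k=\frac{4\tilde h_k'(\xi_k)}{S_k},\qquad
W_k(y)=\frac{a_kq^e+b_kq^o-\pa_1\Psi_k(\xi_k)\,y_1}{D_k}.
\end{gather*}
This is the correction at the scale of the bubble. The correction at scale one is the harmonic function $\Gamma_k$ in $B^+$, continuous on $\overline{B^+}$, with $\Gamma_k(\xi_k)=0$ and
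\begin{equation}\label{Gamma}
\begin{cases}
\pa_n\Gamma_k=\omega_k(s):=\dfrac4{S_k}\,\dfrac{\tilde h_k(s)-\tilde h_k(\xi_k)-\tilde h_k'(\xi_k)(s-\xi_k)}{(s-\xi_k)^2}&\text{on }\pa^0B^+,\\[3mm]
\Gamma_k=\dfrac{4t_kx_2}{|x-\xi_k|^2}+a_k\log|x-\xi_k|+b_k\arg(x-\xi_k)+\text{const}&\text{on }\pa^+B^+.
\end{cases}
\end{equation}

\begin{thm}\label{T2}
In Theorem \ref{T1}, suppose that $K_k$ and $h_k$ are bounded in $C^{1,\alpha}$ for some $\alpha\in(0,1)$.
\begin{itemize}
\item[(1)] Uniformly in $\overline{B^+}$,
\[
u_k(x)=U_k(x)+\Psi_k(x)+\la_kW_k(y)+\la_k\Gamma_k(x)+O(\la_k^{1+\alpha}|\log\la_k|).
\]
In particular, $u_k=U_k+\Psi_k-a_k\la_k\log\jp y+O(\la_k)$.
\item[(2)] $\pa_1\Phi_k(\xi_k)=O(\la_k^\alpha)$.
\item[(3)] The mass satisfies
\[
\int_{B^+}K_ke^{u_k}dx+\int_{\pa^0B^+}h_ke^{u_k/2}ds=4\pi+4\pi\la_k\,\pa_2\log\Phi_k(\xi_k)+O(\la_k^{1+\alpha}).
\]
\end{itemize}
\end{thm}

In the settings of \cite{BLLP} and \cite{JLMR} we obtain the following two statements.

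\begin{cor}\label{C1}
Let $K_k\equiv h_k\equiv1$ and assume only \eqref{eq}, \eqref{blow} and \eqref{osc}. Along a subsequence, $u_k(\xi_k)=\max_{\overline{B^+}}u_k$ and
\[
|\xi_k|+\|u_k-U_k\|_{C^0(\overline{B^+})}\le C\big(\la_k+\osc_{\pa^+B^+}u_k\big).
\]
\end{cor}

\begin{cor}\label{C2}
Let $-\Delta\hat u_k=\hat K_ke^{\hat u_k}$ in $B$ and $\pa_n\hat u_k+2=\hat h_ke^{\hat u_k/2}$ on $\pa B$. Suppose that $\hat K_k,\hat h_k$ are bounded in $C^{1,\alpha}$ with $0<\alpha<1$, that $\int_Be^{\hat u_k}+\int_{\pa B}e^{\hat u_k/2}\le C$, and that $p\in\pa B$ is the only blow-up point. Put $\hat\la_k=e^{-\frac12\max\hat u_k}$ and $\hat\Phi_k=\hat H_k+(\hat H_k^2+2\hat K_k)^{1/2}$, where $\hat H_k$ is the harmonic extension of $\hat h_k$.

Along a subsequence there are points $\hat\xi_k\to p$ of $\pa B$, and solutions $\hat U_k$ of the problem with coefficients frozen at $\hat\xi_k$, such that for every $\beta\in(0,1)$
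\[
\|\hat u_k-\hat U_k\|_{C^0(\overline B)}\le C\hat\la_k|\log\hat\la_k|,\quad
\|\hat u_k-\hat U_k\|_{C^{0,\beta}(\overline B)}\le C_\beta\hat\la_k^{1-\beta},\quad
|\nabla\hat\Phi_k(\hat\xi_k)|\le C\hat\la_k^\alpha.
\]
\end{cor}

By \cite[Theorem 1.1]{JLMR}, the assumption on $p$ holds for every blow-up sequence of bounded energy when the coefficients converge in $C^2$.

Our last theorem shows that the $C^0$ rates for \eqref{eq} cannot be improved, and that \eqref{lip} cannot be replaced by a H\"older bound.

\begin{thm}\label{T3}
Each of the following occurs for some sequence satisfying \eqref{eq}, \eqref{energy}, \eqref{blow} and $\osc_{\pa^+B^+}u_k\to0$, with $K_k,h_k\ge c>0$.
\begin{itemize}
\item[(1)] \eqref{lip} holds and $\|u_k-U_k-\Psi_k\|_{C^0}\ge c\la_k\log^2\la_k$.
\item[(2)] $K_k,h_k$ are bounded in $C^2$ and $\|u_k-U_k-\Psi_k\|_{C^0}\ge c\la_k|\log\la_k|$.
\item[(3)] $K_k\equiv h_k\equiv1$ and $\|u_k-U_k\|_{C^0}\ge c(\la_k+\osc_{\pa^+B^+}u_k)$. Either summand can be made negligible compared with the other.
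\item[(4)] $K_k,h_k\to1$ in $C^{0,\beta}$ for every $\beta<1$, but the mass tends to $8\pi$, and the $C^0$ distance from $u_k$ to the set of all half-plane bubbles tends to infinity.
\end{itemize}
\end{thm}

The proof has two stages. We first show that there is only one bubble. This is known under stronger hypotheses \cite{BWZ,JLMR}. Our proof uses the standard tools: selection of bubbles as in \cite{LS}, fast decay of circular averages as in \cite{LWZ,BLLP}, and Pohozaev identities.

We then move the harmonic part of $u_k$ into the coefficients. The error becomes the solution of an integral equation on the whole half-plane, where one weighted estimate controls the bubble and the neck together. Deriving such an estimate from nondegeneracy by compactness is a familiar method; see \cite{Gl,JLMR}. To prove nondegeneracy we linearize the Schwarzian derivative used in \cite{GM}. Finally, the substitution $w=q/D$ turns the linearized boundary condition into a pure Neumann condition, and this lets us solve the first-order problem in closed form.

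Section \ref{S2} contains the qualitative blow-up analysis. Theorem \ref{T1} is proved in Section \ref{S3}, Theorem \ref{T2} and the corollaries in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}.

\section{Some basic lemmas}\label{S2}

In this section we show that exactly one bubble forms, and we prove a rough decay estimate. We assume \eqref{eq}--\eqref{osc}, except in Lemma \ref{Lenergy}, and pass to subsequences without comment. Let $(K_0,h_0)=\lim(K_k(0),h_k(0))$.

We use two classification theorems.
\begin{itemize}
\item Let $-\Delta v=K_0e^v$ in $\R^2$ with $\int e^v<\infty$. Then $K_0>0$, since otherwise $e^v$ would be a positive integrable subharmonic function. By \cite{CL}, $e^v=8\rho^2K_0^{-1}(\rho^2+|y-y_0|^2)^{-2}$ for some $\rho>0$ and $y_0\in\R^2$.
\item Let $-\Delta v=K_0e^v$ in $\R^2_+$ and $\pa_nv=h_0e^{v/2}$ on $\R$, with $\int_{\R^2_+}e^v+\int_\R e^{v/2}<\infty$. Then $(K_0,h_0)$ is admissible and $v=V((y-s_0)/\rho)-2\log\rho$ for some $\rho>0$ and $s_0\in\R$. See \cite{LZ,Z03,GM} and \cite[Section 2.2]{JLMR}.
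\end{itemize}
In this section a \emph{bubble} is a function of the first kind, or a translate of the even extension of a function of the second kind. In both cases $v\le-4\log\jp y+C$, and the measure $-\Delta v$ has total mass $8\pi$.

We also use the standard local estimates for $-\Delta w=f$ in $\R^2_+$, $\pa_nw=g$ on $\R$:
\begin{equation}\label{loc}
\begin{aligned}
\|w\|_{C^{0,\beta}}&\le C_\beta(\|w\|_\infty+\|f\|_\infty+\|g\|_\infty),\qquad0<\beta<1,\\
\|w\|_{C^{1,1/2}}&\le C(\|w\|_\infty+\|f\|_\infty+\|g\|_{C^{0,1/2}}).
\end{aligned}
\end{equation}
Here the norms on the right are taken over the part of a disk lying in $\overline{\R^2_+}$, and those on the left over the corresponding part of a smaller concentric disk.

Extend $u_k$ and $K_k$ evenly to $B$. Then $-\Delta u_k=\mu_k$, where $\mu_k=K_ke^{u_k}dx+2h_ke^{u_k/2}ds|_{\R}$ has bounded total variation. Hence
\begin{equation}\label{rep}
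u_k(x)=-\frac1{2\pi}\int_B\log|x-z|\,d\mu_k(z)+P_k(x)+\text{const},
\end{equation}
with $P_k$ harmonic and even. By \eqref{blow}, the integral is uniformly bounded on $\overline B\setminus B_r$. So \eqref{osc} and the maximum principle give
\begin{equation}\label{oscP}
\osc_BP_k\le C,\qquad\osc_{B\setminus B_r}u_k\le C(r).
\end{equation}

\begin{lem}\label{Losc}
Suppose that $B_{2r}(x_0)\subset B_{3/4}$ and $re^{u_k/2}\le A$ on $B_{2r}(x_0)$. Then $u_k(x_0+r\,\cdot)-u_k(x_0)$ is bounded by $C(A)$ in $C^{1,1/2}$ on each of the pieces into which the rescaled real line cuts $B_1$.
\end{lem}

\begin{proof}
Let $x,x'\in B_{3r/2}(x_0)$. The function $\log(|x-z|/|x'-z|)$ is bounded for $z\notin B_{2r}(x_0)$. On $B_{2r}(x_0)$ the two densities of $\mu_k$ are at most $CA^2r^{-2}$ and $CAr^{-1}$ in absolute value. Thus \eqref{rep} and \eqref{oscP} give $|u_k(x)-u_k(x')|\le C(A)$. Now rescale and apply the two estimates \eqref{loc} in turn.
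\end{proof}

\begin{lem}\label{Lsel}
There are points $p_k^1,\dots,p_k^N\to0$, with $p_k^1\in\overline{B^+}$ a maximum point of $u_k$, such that $\ep_k^j:=e^{-u_k(p_k^j)/2}\to0$ and
\begin{itemize}
\item[(a)] $|p_k^i-p_k^j|/\ep_k^j\to\infty$ for $i\ne j$;
\item[(b)] $u_k(p_k^j+\ep_k^jy)+2\log\ep_k^j$ converges locally uniformly to a bubble;
\item[(c)] $d_ke^{u_k/2}\le C$ in $B$, where $d_k(x)=\min_j|x-p_k^j|$.
\end{itemize}
\end{lem}

\begin{proof}
At $p_k^1$ the rescaled functions are nonpositive and vanish at $0$. The rescaled real lines either converge or go to infinity. Lemma \ref{Losc}, Fatou's lemma and the classification theorems give (b).

Suppose that some points satisfying (a) and (b) have been chosen and that (c) fails. Let $p_k$ maximize $d_ke^{u_k/2}$ on $\overline B$, and put $\ep_k=e^{-u_k(p_k)/2}$. Then $d_k(p_k)/\ep_k\to\infty$, so $\ep_k\to0$ and $p_k\to0$. For each earlier point we have $|p_k-p_k^i|/\ep_k^i\to\infty$, since otherwise (b) would bound $d_k(p_k)/\ep_k$. Moreover
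\[
\ep_ke^{u_k(p_k+\ep_ky)/2}\le\frac{d_k(p_k)}{d_k(p_k+\ep_ky)}\to1
\]
locally uniformly, so (b) holds at $p_k$ as before. We add $p_k$ to the list.

For $R$ large and then $k$ large, the disks $B_{R\ep_k^j}(p_k^j)$ are disjoint and each has $\mu_k$-mass at least $7\pi$. Since $|\mu_k|(B)\le C$, the process stops.
\end{proof}

From (c) and Lemma \ref{Losc} with $r=d_k(x)/4$ we get
\begin{equation}\label{grad}
|\nabla u_k|\le C/d_k\quad\text{in }B_{1/3}.
\end{equation}

\begin{lem}\label{Ldecay}
Fix $j$ and let $\tau_k^j=\frac12\min\{\frac12,\min_{i\ne j}|p_k^i-p_k^j|\}$. Then
\[
(\ep_k^j)^2e^{u_k(p_k^j+\ep_k^jy)}\le C\jp y^{-3}\qquad\text{for }|y|\le\tau_k^j/\ep_k^j.
\]
\end{lem}

\begin{proof}
Let $v$ be the rescaled function in (b), let $\bar v(r)$ be its average on $\pa B_r$, and let $\sigma(r)=\mu_k(B_{r\ep_k^j}(p_k^j))$. Then $\sigma$ is continuous and $r\bar v'(r)=-\sigma(r)/2\pi$. By \eqref{grad}, $|v-\bar v(r)|\le C_0$ on $\pa B_r$ for $r\le\tau_k^j/\ep_k^j$. By (b), for every large $R$ and then all large $k$,
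\[
\sigma(R)\ge7\pi,\qquad\bar v(R)\le-4\log R+C_0,
\]
with $C_0$ independent of $R$.

Suppose that $\sigma\ge6\pi$ on $[R,r]$, where $r\le\tau_k^j/\ep_k^j$. Integrating $\bar v'$ gives $e^v\le e^{2C_0}R^{-1}|y|^{-3}$ for $R\le|y|\le r$. Integrating the two densities then gives $\sigma(r)\ge7\pi-C/R$, with $C$ independent of $R$. Fix $R$ with $C/R<\pi$. By continuity, $\sigma\ge6\pi$ on all of $[R,\tau_k^j/\ep_k^j]$, and the estimate follows for $|y|\ge R$. For $|y|\le R$ it follows from (b).
\end{proof}

\begin{lem}\label{Lone}
$N=1$.
\end{lem}

\begin{proof}
Otherwise, let $\delta_k\to0$ be the least distance between two of the points, and let $p_k$ belong to a pair realizing it. Put $u_k^*(y)=u_k(p_k+\delta_ky)+2\log\delta_k$ and $\mu_k^*=-\Delta u_k^*$. Let $J$ be the set of indices for which $\zeta_k^j=(p_k^j-p_k)/\delta_k$ has a finite limit $\zeta^j$. There are at least two such limits, and their mutual distances are at least $1$. Let $L$ be the limit of the rescaled real lines; it may be empty.

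For $j\in J$ we have $\ep_k^j/\delta_k\to0$ by (a), and $\tau_k^j\ge\delta_k/2$. Lemma \ref{Ldecay} gives
\[
e^{u_k^*}\le C(\ep_k^j/\delta_k)|y-\zeta_k^j|^{-3}\quad\text{in }B_{1/2}(\zeta_k^j).
\]
Together with \eqref{grad}, this shows that $u_k^*\to-\infty$ locally uniformly away from the $\zeta^j$. By (b), Lemma \ref{Ldecay} and dominated convergence, $\mu_k^*$ converges locally to the sum of Dirac masses of weight $8\pi$ at the $\zeta^j$.

Now differentiate \eqref{rep} in the rescaled variable. The term $P_k$ contributes $O(\delta_k)$, and the part of $\mu_k^*$ outside a large disk $B_R$ contributes $O(1/R)$. Hence
\begin{equation}\label{field}
\nabla u_k^*(y)\to-4\sum_{i\in J}\frac{y-\zeta^i}{|y-\zeta^i|^2}\qquad\text{for }y\notin L\cup\{\zeta^i\}_{i\in J}.
\end{equation}
By \eqref{grad}, the gradients are uniformly bounded on each small circle $\pa B_\rho(\zeta^j)$.

Let $e=e_1$, or let $e=e_2$ and assume $\overline{B_\rho(\zeta^j)}\cap L=\emptyset$. Multiplying the equation by $\pa_eu_k^*$ on each side of the line gives
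\[
\int_{\pa B_\rho(\zeta^j)}\Big(\frac12|\nabla u_k^*|^2e\cdot n-\pa_eu_k^*\,\pa_nu_k^*\Big)=\int_{B_\rho(\zeta^j)}\pa_eu_k^*\,d\mu_k^*.
\]
On the right, integrate by parts to move the derivative from $e^{u_k^*}$ and $e^{u_k^*/2}$ to the rescaled coefficients. Their Lipschitz constants are $O(\delta_k)$, the energy is bounded, and $u_k^*\to-\infty$ on the circle. So the right side tends to $0$. Computing the limit of the left side from \eqref{field}, we obtain
\[
\sum_{i\in J\setminus\{j\}}\frac{(\zeta^j-\zeta^i)\cdot e}{|\zeta^j-\zeta^i|^2}=0.
\]
Take $e=e_1$ and a point $\zeta^j$ of largest abscissa. It follows that all the $\zeta^i$ lie on one vertical line. Then the highest or the lowest of them is not on $L$. At that point the choice $e=e_2$ gives a contradiction.
\end{proof}

Set $\Omega_k=\la_k^{-1}(\overline{B^+}-\xi_k)$ and $v_k(y)=u_k(\xi_k+\la_ky)+2\log\la_k$.

\begin{prop}\label{P}
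Part (1) of Theorem \ref{T1} holds, and
\begin{equation}\label{rough}
v_k-V_k\to0\ \text{ in }C^1_{loc}(\overline{\R^2_+}),\qquad e^{v_k}\le C\jp y^{-3}\ \text{ in }\Omega_k.
\end{equation}
\end{prop}

\begin{proof}
Write $p_k=p_k^1$ and $\ep_k=\ep_k^1$. Property (c) at $\bar p_k$ gives $\im p_k\le C\ep_k$. So the bubble in (b) is of half-plane type, and $(K_0,h_0)$ is admissible. Also $u_k(\xi_k)\ge u_k(\re p_k)\ge u_k(p_k)-C$. Then (c) gives $|\xi_k-p_k|\le C\ep_k$, and $\la_k$ is comparable to $\ep_k$.

By Lemma \ref{Losc}, $v_k$ converges in $C^1_{loc}(\overline{\R^2_+})$ to a half-plane solution of finite energy. Its trace is maximal at $0$, where it equals $\lim V_k(0)$. Hence the limit is $\lim V_k$. The decay estimate follows from Lemma \ref{Ldecay}, where now $\tau_k^1=\frac14$, and from \eqref{oscP}.
\end{proof}

For positive coefficients the energy bound follows from the other hypotheses.

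\begin{lem}\label{Lenergy}
If $K_k,h_k\ge c>0$, then \eqref{eq}, \eqref{lip}, \eqref{blow} and \eqref{osc} imply \eqref{energy}.
\end{lem}

\begin{proof}
Suppose that $m_k=\mu_k(B)\to\infty$. By \eqref{blow}, the probability measures $\mu_k/m_k$ concentrate at $0$, and their densities tend to $0$ uniformly away from $0$. By Green's formula on $B$ and \eqref{osc}, there are constants $c_k$ such that $(u_k-c_k)/m_k\to-\frac1{2\pi}\log|x|$ locally uniformly in $B\setminus\{0\}$. By \eqref{loc}, the gradients converge uniformly on $\pa^+B^+_{1/2}$. Multiplying \eqref{eq} by $x\cdot\nabla u_k$ gives
\begin{multline*}
\frac12\int_{\pa^+B^+_{1/2}}\Big(|\pa_nu_k|^2-\frac12|\nabla u_k|^2\Big)\\
=\int_{B^+_{1/2}}(2K_k+x\cdot\nabla K_k)e^{u_k}+2\int_{\pa^0B^+_{1/2}}(h_k+sh_k')e^{u_k/2}+O(1).
\end{multline*}
The left side is $(\frac1{8\pi}+o(1))m_k^2$ and the right side is $O(m_k)$, a contradiction.
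\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

We first prove two linear estimates on the half-plane, and then apply them to the error.

Let $[\,\cdot\,]$ be the $C^{0,1/2}$ seminorm on $[-1,1]$. For a function $w$ on $\overline{\R^2_+}$ and a pair $E=(f,g)$ of functions on $\R^2_+$ and $\R$, put
\[
|w|_\tau=\sup\jp y^{-\tau}|w|+[w],\qquad
\|E\|_\gamma=\sup\jp y^{2-\gamma}|f|+\sup\jp s^{1-\gamma}|g|+[g].
\]
We write $\int E\varphi=\int_{\R^2_+}f\varphi+\int_\R g\varphi$ and define
\[
\N E(y)=-\frac1{2\pi}\int E(\eta)\log\frac{|y-\eta|\,|\bar y-\eta|}{|\eta|^2}.
\]

\begin{lem}\label{Lpot}
Let $|\gamma|<1$ and $\|E\|_\gamma\le1$. Then $\N E$ is the only continuous weak solution of $(-\Delta w,\pa_nw)=E$ with $w(0)=0$ and $w=o(|y|)$ at infinity. With constants depending only on $\gamma$,
\[
\N E(y)=\begin{cases}
O(\jp y^\gamma),&\gamma>0,\\
O(\log^2(2+|y|)),&\gamma=0,\\
-\frac1\pi\big(\int E\big)\log\jp y+O(1),&\gamma<0.
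\end{cases}
\]
\end{lem}

\begin{proof}
The kernel has only logarithmic singularities and is $O(|y|/|\eta|)$ for $|\eta|\ge2|y|$. So the integral converges, solves the problem, and is bounded for $|y|\le2$.

Let $r=|y|\ge2$. By scaling, the region $|\eta|\ge r/2$ contributes $O(r^\gamma)$. For $|\eta|\le r/2$ the kernel is $2\log(r/|\eta|)+O(1)$, and $|E|$ has density at most $C\jp\rho^{\gamma-1}$ in the variable $\rho=|\eta|$. Integration in $\rho$ gives the three estimates. Uniqueness follows from even reflection and Liouville's theorem.
\end{proof}

The linearization of the right-hand sides of the equation at $V$ is
\[
Tw=\Big(Ke^Vw,\ \frac h2e^{V/2}w\Big)=\Big(\frac{8(1-t^2)}{D^2}w,\ \frac{2t}Dw\Big).
\]
We have $\Delta D=4$ and $|\nabla D|^2=4(D-1+t^2)$. So for $w=q/D$,
\begin{equation}\label{subst}
(-\Delta w,\pa_nw)-Tw=\Big(-\frac{Mq}{D^2},\ -\frac{\pa_2q}D\Big),\qquad Mq:=D\Delta q-2\nabla D\cdot\nabla q+4q.
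\end{equation}
With $\pa=\frac12(\pa_1-i\pa_2)$, this operator is $Mq=4(D\,\pa\bar\pa q-\bar\pa D\,\pa q-\pa D\,\bar\pa q+q)$. In particular
\begin{equation}\label{Mpoly}
M1=M|y|^2=4,\qquad My_1=0,\qquad My_2=-4t.
\end{equation}

\begin{lem}\label{Llin}
Let $0<\tau<1$ and let $t$ lie in a compact subset of $(-1,\infty)$. Suppose that $w=\N(Tw+E)$ and $|w|_\tau+\|E\|_\tau<\infty$. Then, with $Z=y_1/D$,
\[
\int EZ=0\qquad\text{and}\qquad|w|_\tau\le C\big(\|E\|_\tau+|\pa_1w(0)|\big).
\]
\end{lem}

\begin{proof}
By \eqref{subst} and \eqref{Mpoly}, $(-\Delta Z,\pa_nZ)=TZ$. Test the equation of $w$ with $\chi Z$, where $\chi$ is a radial cutoff at scale $R$. This gives
\[
\int E\chi Z=-\int_{\R^2_+}w\,(2\nabla\chi\cdot\nabla Z+Z\Delta\chi)=O(R^{\tau-1}).
\]
Letting $R\to\infty$ proves the first claim.

Next we show that $w=0$ when $E=0$ and $\pa_1w(0)=0$. By rescaled Schauder estimates, $w$ is smooth up to $\R$ and $|\nabla^jw|\le C\jp y^{\tau-j}$ for $j\le2$. The function $q=Dw$ satisfies $Mq=0$, and $\pa_2q=0$ on $\R$. Applying $\pa$ to $Mq=0$ gives $D\,\bar\pa\pa^2q=\bar\pa D\,\pa^2q$. So
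\[
\frac{\pa^2q}D=\pa^2w+\frac{2\,\pa D\,\pa w}D
\]
is holomorphic. It tends to $0$ at infinity, and it is real on $\R$ because $\pa_1\pa_2q=0$ there. By reflection it vanishes. As $q$ is real, it is a combination of $1,y_1,y_2,|y|^2$. Since $q(0)=0$ and $\nabla q(0)=0$, it is a multiple of $|y|^2$. Now \eqref{Mpoly} gives $q=0$.

If the estimate failed, there would be $t_m\to t$ and $w_m,E_m$ with $|w_m|_\tau=1$ and $\|E_m\|_\tau+|\pa_1w_m(0)|\to0$. The norms $\|Tw_m\|_{\tau-1}$ are bounded, so Lemma \ref{Lpot} gives
\[
|w_m|\le C\log(2+|y|)+o(1)\jp y^\tau.
\]
By \eqref{loc}, $w_m$ is bounded in $C^{0,3/4}_{loc}(\overline{\R^2_+})$, and in $C^{1,1/2}$ near $0$. So a subsequence converges in the norm $|\cdot|_\tau$. The limit satisfies $|w|_\tau=1$, $w=\N Tw$ and $\pa_1w(0)=0$, which we have just excluded.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Part (1) is in Proposition \ref{P}. We drop the index $k$, and $x=\xi+\la y$ throughout. Put $\Lambda=|\log\la|$, and normalize $P$ in \eqref{rep} by $P(\xi)=0$. Every harmonic function $\Theta$ in $B$ with $\Theta(\xi)=0$ satisfies
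\begin{equation}\label{harm}
|\Theta(x)|\le C|x-\xi|\osc_{\pa B}\Theta,\qquad\|\Theta\|_{C^3(B_{3/4})}\le C\osc_{\pa B}\Theta.
\end{equation}

\emph{Step 1: the integral equation.} Let $F=(K(x)e^{v},h(x)e^{v/2})$, extended by zero outside $\Omega$. Let $F^0=(K(\xi)e^V,h(\xi)e^{V/2})$, and define $w=\N(F-F^0)$ on $\overline{\R^2_+}$.

By \eqref{rep}, $v-v(0)=\N F+P(x)$. By Lemma \ref{Lpot}, $V-V(0)=\N F^0$. Since $v(0)=V(0)$ and $\pa_1v(0)=\pa_1V(0)=0$, we get
\begin{equation}\label{dec}
u(x)-U(x)=w(y)+P(x)\ \text{ in }\overline{B^+},\qquad\pa_1w(0)=-\la\,\pa_1P(\xi).
\end{equation}
By \eqref{rough}, $\|F-F^0\|_{-1/4}\to0$. Lemma \ref{Lpot} and \eqref{loc} then give
\begin{equation}\label{small}
|w|\le o(1)\log(2+|y|),\qquad e^{|w|}\le C\jp y^{1/4},\qquad[w]\to0.
\end{equation}

Let $\mathsf K(y)=K(x)e^{P(x)}$ and $\mathsf h(y)=h(x)e^{P(x)/2}$, extended by zero outside $\Omega$. Then $F=(\mathsf Ke^{V+w},\mathsf he^{(V+w)/2})$. Hence
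\begin{equation}\label{inteq}
F-F^0=Tw+E+R,\qquad w=\N(Tw+E+R),
\end{equation}
where
\begin{align*}
E&=\big((\mathsf K-\mathsf K(0))e^V,\ (\mathsf h-\mathsf h(0))e^{V/2}\big),\qquad R=(R'e^V,\ R''e^{V/2}),\\
R'&=\mathsf K(e^w-1-w)+(\mathsf K-\mathsf K(0))w,\\
R''&=\mathsf h\big(e^{w/2}-1-\tfrac w2\big)+(\mathsf h-\mathsf h(0))\tfrac w2.
\end{align*}

\emph{Step 2: the estimate of $w$.} By \eqref{lip}, \eqref{oscP} and \eqref{harm}, both $|\mathsf K-\mathsf K(0)|$ and $|\mathsf h-\mathsf h(0)|$ are at most $C\min\{1,\la|y|\}$. Where $x\in B_{3/4}$, the Lipschitz constant of $\mathsf h$ is $O(\la)$. Therefore $\|E\|_0\le C\la$ and
\begin{equation}\label{Rbound}
|R'|,\ |R''|\le C\big(\jp y^{1/4}w^2+\min\{1,\la|y|\}\,|w|\big).
\end{equation}
Also $[R'']\le C(\la+\sup_{[-1,1]}|w|)\,|w|_{1/2}$. With \eqref{small}, this gives $\|R\|_{1/2}=o(1)|w|_{1/2}$. Lemma \ref{Llin} and \eqref{dec} yield $|w|_{1/2}\le C\la+o(1)|w|_{1/2}$, so $|w|_{1/2}\le C\la$.

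It follows that $|e^w-1|+|e^{w/2}-1|\le C\la\jp y^{3/4}$. Since
\[
Tw+R=\big(\mathsf Ke^V(e^w-1),\ \mathsf he^{V/2}(e^{w/2}-1)\big),
\]
we get $\|Tw+R\|_0\le C\la$. Lemma \ref{Lpot} now gives
\begin{equation}\label{west}
|w(y)|\le C\la\log^2(2+|y|)\quad\text{in }\overline{\R^2_+}.
\end{equation}

\emph{Step 3: the harmonic part.} On $\pa^+B^+$ we have
\begin{equation}\label{Ubdry}
U+4\log|x-\xi|=\text{const}-\frac{4t\la x_2}{|x-\xi|^2}+O(\la^2).
\end{equation}
By \eqref{dec} and the definition of $\Psi$, it follows that
\begin{equation}\label{PPsi}
\osc_{\pa B}(P-\Psi)\le C\la+\osc_{x\in\pa^+B^+}w(y)\le C\la\Lambda^2.
\end{equation}
So \eqref{harm} gives $|P-\Psi|\le C\la^2\Lambda^2|y|$. For $|y|\le2/\la$ this is at most $C\la\log^2(2+|y|)$. Together with \eqref{dec} and \eqref{west}, this proves (2).

\emph{Step 4: the H\"older estimate.} Let $x\in B^+_{1/2}$ and $\rho=\jp y/8$. Consider $w^*=w(y+\rho\,\cdot)$ on the part of $B_2$ corresponding to $\overline{\R^2_+}$. By Step 2, its Laplacian and its Neumann datum are $O(\la)$. On each smaller disk, the $C^{0,1/2}$ norm of the Neumann datum is at most $C(\la+\|w^*\|_{C^{0,1/2}})$. So \eqref{west} and the two estimates \eqref{loc} give
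\[
|\nabla w(y)|\le C\la\jp y^{-1}\log^2(2+|y|).
\]
Hence the gradient of $x\mapsto w(y)$ has $L^p(B^+_{1/2})$ norm at most $C_p\la^{2/p}$ for every $p>2$. Part (3) follows from Morrey's inequality with $\beta=1-2/p$, together with \eqref{PPsi} and \eqref{harm}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

We keep the notation of Section \ref{S3}. We begin by checking that $W$ solves the first-order problem.

\begin{lem}\label{LW}
For real $a,b,c$, the function $W=(aq^e+bq^o+cy_1)/D$ satisfies $\pa_1W(0)=c$ and
\[
W=\N(TW+E^W),\qquad E^W=\Big(\frac{4(1+t)(ay_2-by_1)}{D^2},\ \frac{bs}D\Big).
\]
As $|y|\to\infty$,
\begin{equation}\label{Winf}
W=a(1-\log|y|)+b\big(\tfrac\pi2-\arg y\big)+O(|y|^{-1}\log|y|).
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi=(1-iy)(1-i\bar y)=1-|y|^2-2iy_1$ and $Q=\Pi\log(1-iy)$. Since $\log(1-iy)=\ell-i\vartheta$,
\[
q^e=\re Q+|y|^2-y_2,\qquad q^o=\im Q+y_1.
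\]
By \eqref{Mpoly}, $M\Pi=0$. So for holomorphic $G$,
\[
M(\Pi G)=4G'\,(D\,\bar\pa\Pi-\Pi\,\bar\pa D)=-4(1+t)(1-iy)(y+i)\,G'.
\]
Thus $MQ=-4(1+t)(1-iy)$. On $\R$ we have $\pa_2Q=1-is$. Using \eqref{Mpoly} again,
\[
Mq^e=-4(1+t)y_2,\quad Mq^o=4(1+t)y_1,\qquad\pa_2q^e|_\R=0,\quad\pa_2q^o|_\R=-s.
\]
Both $q^e$ and $q^o$ vanish at $0$, as do $\pa_1q^e$ and $\pa_1q^o$. Formula \eqref{Winf} is read off from their definitions. The integral equation follows from \eqref{subst} and the uniqueness in Lemma \ref{Lpot}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
\emph{Step 1: expansion of the data.} Define $\tilde E$ like $E$, with $\tilde K(x),\tilde h(x)$ in place of $\mathsf K,\mathsf h$, and let $\tilde R=R+E-\tilde E$. By \eqref{Rbound}, \eqref{west}, \eqref{PPsi} and \eqref{harm}, the components of $\tilde R$ are bounded by $e^V$ and $e^{V/2}$, respectively, times
\[
C\la^2\jp y^{1/2}+C\la\min\{1,\la|y|\}\log^2(2+|y|)+C\la^2\Lambda^2|y|\,\mathbf 1_{\{|y|\le2/\la\}}.
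\]
The seminorm $[\,\cdot\,]$ of the second component is $O(\la^2\Lambda^2)$. Hence
\begin{equation}\label{Rt}
\|\tilde R\|_\gamma\le C_\gamma\la^2\Lambda^2\quad(0<\gamma<1),\qquad\int|\tilde R|\le C\la^2\Lambda^3.
\end{equation}

The functions $\tilde K,\tilde h$ are uniformly bounded, and they are bounded in $C^{1,\alpha}$ on $|x|\le\frac34$. So their first-order Taylor remainders at $\xi$ are $O(|x-\xi|^{1+\alpha})$ everywhere. In particular $|\omega(s)|\le C|s-\xi|^{\alpha-1}$ on $\R$, with $\omega$ as in \eqref{Gamma}.

We have $\pa_2\tilde K(\xi)=\pa_2K(\xi)$ and $\Phi(\xi)=S(1+t)$, and
\begin{equation}\label{dPhi}
\nabla\Phi(\xi)=(1+t)\nabla H(\xi)+S^{-1}\nabla\tilde K(\xi).
\end{equation}
Let $W=W_k$, and let $E^W$ be given by Lemma \ref{LW}. Taylor expansion gives
\begin{equation}\label{Et}
\tilde E=\la E^W+\la\kappa\,(y_1D^{-2},0)+(f,g),
\end{equation}
where
\begin{gather*}
\kappa=\frac{16}{S^2}\pa_1\tilde K(\xi)+4(1+t)b=\frac{16}S\,\pa_1\Phi(\xi),\\
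|f|\le C\la^{1+\alpha}\jp y^{\alpha-3},\qquad g(s)=\frac{\la^2s^2}{1+s^2}\,\omega(\xi+\la s),\qquad\|(f,g)\|_\alpha\le C\la^{1+\alpha}.
\end{gather*}

\emph{Step 2: proof of (2).} By \eqref{inteq}, \eqref{Et} and Lemma \ref{LW}, the function $z=w-\la W$ satisfies
\begin{equation}\label{zeq}
z=\N\big(Tz+\la\kappa\,(y_1D^{-2},0)+(f,g)+\tilde R\big).
\end{equation}
The first claim of Lemma \ref{Llin}, with $\tau=\alpha$, gives $\la\kappa\int_{\R^2_+}y_1^2D^{-3}=O(\la^{1+\alpha})$. So $\kappa=O(\la^\alpha)$, which is (2). Moreover $\pa_1z(0)=\la\,\pa_1(\Psi-P)(\xi)=O(\la^2\Lambda^2)$. The second claim of Lemma \ref{Llin} therefore gives
\begin{equation}\label{zest}
|w-\la W|_\alpha=|z|_\alpha\le C\la^{1+\alpha}.
\end{equation}

\emph{Step 3: proof of (1).} We evaluate \eqref{zeq} for $y\in\Omega$.
\begin{itemize}
\item The pair $Tz+\la\kappa(y_1D^{-2},0)+(f,0)$ is $O(\la^{1+\alpha})$ in the norm $\|\cdot\|_{\alpha-1}$. By Lemma \ref{Lpot}, its potential is $O(\la^{1+\alpha}\Lambda)$.
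\item By \eqref{Rt} with $\gamma=\frac{1-\alpha}2$ and Lemma \ref{Lpot}, $\N\tilde R=O(\la^{1+\alpha})$.
\item We have $|g(s)-\la^2\omega(\xi+\la s)|\le C\la^{1+\alpha}|s|^{\alpha-1}(1+s^2)^{-1}$. Direct integration shows that the potential of this difference is $O(\la^{1+\alpha}\Lambda)$.
\end{itemize}
Therefore
\[
z(y)=\la\Gamma^0(x)+O(\la^{1+\alpha}\Lambda),\qquad\Gamma^0(x):=-\frac1\pi\int_\R\log\frac{|x-s|}{|\xi-s|}\,\omega(s)\,ds.
\]
The function $\Gamma^0$ is continuous and harmonic, $\pa_n\Gamma^0=\omega$ weakly, and $|\Gamma^0|\le C|x-\xi|^\alpha$. So \eqref{Gamma} has a unique solution $\Gamma$, obtained by adding an even harmonic function to $\Gamma^0$, and $\Gamma=O(1)$. By \eqref{dec},
\[
u-U-\Psi-\la W-\la\Gamma=\Theta+O(\la^{1+\alpha}\Lambda),\qquad\Theta:=P-\Psi+\la(\Gamma^0-\Gamma).
\]
Here $\Theta$ extends to an even harmonic function in $B$, and $\Theta(\xi)=0$. By \eqref{Ubdry}, \eqref{Winf} and \eqref{Gamma}, the left side has oscillation $O(\la^2\Lambda)$ on $\pa^+B^+$. The maximum principle gives $\Theta=O(\la^{1+\alpha}\Lambda)$. This proves the expansion. The last assertion of (1) follows from \eqref{Winf}.

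\emph{Step 4: proof of (3).} The mass minus $4\pi$ equals $\int(F-F^0)=\int(Tw+\tilde E+\tilde R)$. Put $W^e=q^e/D$. Terms odd in $y_1$ integrate to zero. So \eqref{Rt}, \eqref{Et} and \eqref{zest} show that, up to $O(\la^{1+\alpha})$, this integral equals
\[
\la a\Big(\int TW^e+\int_{\R^2_+}\frac{4(1+t)y_2}{D^2}\Big)+\frac4S\int_\R\frac{\tilde h(\xi+\la s)-\tilde h(\xi)}{1+s^2}\,ds.
\]
Since $W^e=-\log\jp y+O(1)$, Lemma \ref{LW} and the last case of Lemma \ref{Lpot} show that the bracket equals $\pi$. The function $H$ is bounded in $C^{1,\alpha}(\overline{B^+_{1/2}})$, so the second term is
\[
\frac{4\pi}S\big(H(\xi+i\la)-H(\xi)\big)=\frac{4\pi\la}S\,\pa_2H(\xi)+O(\la^{1+\alpha}).
\]
By \eqref{dPhi}, $\frac a4+S^{-1}\pa_2H(\xi)=\pa_2\log\Phi(\xi)$. This proves (3).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C1}}]
By Lemma \ref{Lenergy}, Theorems \ref{T1} and \ref{T2} apply. Here $t>0$, so $\pa_2V<0$ on $\overline{\R^2_+}$. The maximum point $p_k^1$ is within $C\la$ of $\xi$, so by \eqref{rough} it lies on $\R$. Hence $u(\xi)=\max u$.

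Since $a=0$, Theorem \ref{T2} gives $u-U-\Psi=O(\la)$. As $|\Psi|\le\osc_{\pa^+B^+}u+C|\xi|$, it remains to bound $\xi$.

Let $\theta=\pa_1P(\xi)$. By \eqref{inteq} and Lemma \ref{Llin}, $\int(E+R)Z=0$. By \eqref{Rbound} and \eqref{west}, $\int RZ=O(\la^2)$. By \eqref{harm},
\[
\mathsf K(y)-1=\la\theta y_1+O(\la^2|y|^2),\qquad\mathsf h(s)-\mathsf h(-s)=\la\theta s+O(\min\{|\la s|,|\la s|^3\}).
\]
Since $Z$ is odd in $y_1$, we obtain
\[
\la\theta\Big(\int_{\R^2_+}y_1Ze^V+\frac12\int_\R sZe^{V/2}\Big)=O(\la^2).
\]
The bracket is a positive constant, so $\theta=O(\la)$.

Next, $W$ is bounded because $a=0$, so \eqref{zest} gives $w=O(\la)$ on $\Omega$. The first inequality in \eqref{PPsi} and \eqref{harm} then yield $\pa_1\Psi(\xi)=\theta+O(\la)=O(\la)$. Finally $\Psi=\psi+4\log|1-\xi x|+\text{const}$, where $\psi$ is the harmonic extension of $u|_{\pa B}$. Thus
\[
\frac{4\xi}{1-\xi^2}=\pa_1\psi(\xi)+O(\la)=O(\osc_{\pa^+B^+}u+\la).\qedhere
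\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C2}}]
Let $G:\R^2_+\to B$ be a M\"obius map with $G(0)=p$, and let $u=\hat u\circ G+2\log|G'|$. Then $u$ solves \eqref{eq} on all of $\R^2_+$, with coefficients $\hat K\circ G$ and $\hat h\circ G$ bounded in $C^{1,\alpha}$. Integrating the equation on the disk shows that the total mass is exactly $4\pi$.

By Green's representation for the Neumann problem, $\hat u$ has bounded oscillation outside any neighborhood of $p$. So $u$ satisfies \eqref{lip}--\eqref{osc}, and $u+4\log|x|$ has bounded oscillation on $\{|x|\ge\frac14\}$. Hence the decay estimate in \eqref{rough} holds on all of $\overline{\R^2_+}$.

Now define $F$ and the coefficients without cutting them off outside $B^+$. By the uniqueness in Lemma \ref{Lpot}, $v-v(0)=\N F$, so \eqref{dec} holds with $P=0$. Steps 1, 2 and 4 of the proofs of both theorems then apply with $P=\Psi=0$ and $\Phi=\hat\Phi\circ G$. They give
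\[
\|u-U\|_{C^{0,\beta}(B^+_{1/2})}\le C_\beta\la^{1-\beta},\qquad\pa_1\Phi(\xi)=O(\la^\alpha),\qquad\la\,\pa_2\log\Phi(\xi)=O(\la^{1+\alpha}),
\]
the last because the mass is $4\pi$. By \eqref{zest}, also $|u-U|\le C\la\Lambda$ on $B^+$.

Let $\hat\xi=G(\xi)$ and define $\hat U$ by $U=\hat U\circ G+2\log|G'|$. Note that $\hat\la$ is comparable to $\la$. On $\overline B\setminus G(B^+_{1/4}\cup\pa^0B^+_{1/4})$, both $\hat u$ and $\hat U$ equal $2\log\la+O(1)$. So there $\hat u-\hat U$ has Laplacian $O(\la^2)$, and its normal derivative on $\pa B$ is $O(\la)$. The maximum principle for the mixed problem and \eqref{loc} show that it is $O(\la\Lambda)$ in $C^{0,\beta}$ outside $G(B^+_{1/3})$. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

In each example we write down $u$ and define $K=-e^{-u}\Delta u$ and $h=e^{-u/2}\pa_nu$. Let $V$ be given by \eqref{V} for the pair $(1,1)$, so that $S=\sqrt3$ and $t=1/\sqrt3$. Then $D\ge\frac23$ and $-\Delta V=e^V$ on the whole plane. Put $U_\la(x)=V(x/\la)-2\log\la$ and let $\la\to0$. In the first three examples $y=x/\la$ and $u-U_\la\to0$ uniformly. So \eqref{energy} and \eqref{blow} hold, and the boundary oscillation tends to $0$.

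\begin{proof}[Proof of (1)]
Let $u=U_\la+\phi$, where $\phi=\frac\la2\re\log^2(1-iy)=\frac\la2(\ell^2-\vartheta^2)$ is harmonic. Then
\[
K=e^{-\phi},\qquad h=e^{-\phi/2}\Big(1-\frac{\sqrt3}4\la(\ell+y_1\vartheta)\Big).
\]
These functions are uniformly Lipschitz in $x$. They converge uniformly to the positive functions $1$ and $1-\frac{\sqrt3\pi}8|x|$. On $[-1,1]$ we have $u-u(0)=-4\ell+\phi$, which is negative except at $0$. So $\xi_k=0$, $\la_k=\la$ and $U_k=U_\la$. On $\pa^+B^+$ we have $\phi=\frac12\la\log^2\la+O(\la)$. Hence $\osc_{\pa^+B^+}u=O(\la)$ and $\Psi_k=O(\la)$, and (1) follows.
\end{proof}

\begin{proof}[Proof of (2)]
Let $u=U_\la+\phi$ with $\phi=\la q^e/D$, and put $\theta=\frac34(1+t)$. By Lemma \ref{LW},
\[
K=e^{-\phi}(1+\phi+\theta x_2),\qquad h=e^{-\phi/2}\big(1+\tfrac\phi2\big).
\]
Thus $\nabla K=e^{-\phi}(\theta e_2-(\phi+\theta x_2)\nabla\phi)$ and $h'=-\frac14e^{-\phi/2}\phi\phi'$. We have
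\[
|\phi|+x_2\le C\la\jp y,\qquad|\nabla_x\phi|\le C,\qquad|\nabla_x^2\phi|\le C(\la\jp y)^{-1}.
\]
So $K$ and $h$ are bounded in $C^2$. Since $K(0)=h(0)=1$ and $\pa_2K(0)=\theta$, we get $a_k\to1$. Now apply Theorem \ref{T2}(1).
\end{proof}

\begin{proof}[Proof of (3)]
Let $G(x)=x+\ep\sum_{j=1}^m\frac{\gamma_j}{2j-1}x^{2j+1}$ with real $\gamma_j$. For small $\ep$, the function $u=U_\la\circ G+2\log|G'|$ has $K=h=1$, and its maximum on $[-1,1]$ is attained only at $0$. So $U_k=U_\la$. At $x=e^{i\varphi}$ with $0\le\varphi\le\pi$,
\[
u-U_\la=2\ep\sum_j\gamma_j\cos2j\varphi+O(\ep^2+\ep\la),\qquad U_\la=\text{const}-4t\la\sin\varphi+O(\la^2).
\]
First take $m=\gamma_1=1$ and $\ep=\sqrt\la$. Then $\|u-U_\la\|_{C^0}$ and the boundary oscillation are both comparable to $\sqrt\la$.

Next take $\ep=\la$, and let $2\sum\gamma_j\cos2j\varphi$ be a partial sum of the uniformly convergent Fourier series of $4t(|\sin\varphi|-\frac2\pi)$. Let $m\to\infty$ slowly enough as $\la\to0$. Then the boundary oscillation is $o(\la)$, while $\|u-U_\la\|_{C^0}\ge c\la$.
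\end{proof}

\begin{proof}[Proof of (4)]
As in Chen's interior examples \cite{Ch}, we use a holomorphic map to produce several bubbles. Fix $\delta\in(0,\frac14)$ and define on $\overline{\R^2_+}\setminus\{\pm\delta\}$
\[
G(x)=-\frac1{x-\delta}-\frac1{x+\delta}+\frac1\delta\log\frac{x+\delta}{x-\delta},\qquad G'(x)=\frac{4\delta^2}{(x^2-\delta^2)^2},
\]
with the branch vanishing at infinity. On $\R\setminus\{\pm\delta\}$ we have $G'>0$, and $\im G$ is locally constant with values $0$ and $-\pi/\delta$. So the function $u^{out}=V(\la G)+2\log|\la G'|$ has $K=1$ and $h=1+\sqrt3\,\la\im G$.

Near $\pm\delta$ put $y=(x\mp\delta)/\la$ and $c_\pm=\pm\delta^{-1}\la|\log\la|$. The function
\[
u^\pm=V(c_\pm-1/y)-4\log|y|-2\log\la
\]
is smooth at $y=0$ and has $K=h=1$. On the half-annulus $1\le|y|\le2$ we have $\la G=c_\pm-1/y+O_\delta(\la)$ in $C^4$ with respect to $y$. Hence $u^{out}-u^\pm=O_\delta(\la)$ in $C^3$ there.

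Let $u=u^\pm$ for $|y|\le1$, let $u=u^{out}$ outside the two half-disks $|y|\le2$, and interpolate with a fixed cutoff in $y$. For small $\la$ we obtain
\begin{gather*}
\|K-1\|_\infty+\|h-1\|_\infty\le C_\delta\la,\qquad\|\nabla K\|_\infty+\|h'\|_\infty\le C_\delta,\\
e^u\le C_\delta\sum_\pm\frac{\la^2}{(\la+|x\mp\delta|)^4},\qquad\osc_{\pa^+B^+}u\le C\delta^2+C_\delta\la.
\end{gather*}
As $\la\to0$, $u(\pm\delta+\la y)+2\log\la\to V(-1/y)-4\log|y|=V(y)$. By dominated convergence, the energy and the mass tend to $8\pi$. Also $u(\pm\delta)-u(0)\to+\infty$.

Now let $\delta\to0$. Choose $\la=\la(\delta)\to0$ so fast that these limits persist and $C_\delta\le|\log\la|$. Then \eqref{energy} and \eqref{blow} hold, and the boundary oscillation tends to $0$. By interpolation, $K-1$ and $h-1$ are $O(\la^{1-\beta}|\log\la|)$ in $C^{0,\beta}$ for every $\beta<1$.

Finally, the trace of any half-plane bubble $U$ first increases and then decreases, so $U(0)\ge\min_\pm U(\pm\delta)$. Therefore
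\[
2\|u-U\|_{C^0}\ge\min_\pm u(\pm\delta)-u(0)\to\infty.\qedhere
\]
\end{proof}

\end{document}
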